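\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\nnorm}[1]{\lvert\!|\!| #1|\!|\!\rvert}

\title[Infinite polynomial patterns in countable fields]
{Infinite polynomial patterns in several variables for countable fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
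\subjclass[2020]{Primary: 37A44; Secondary: 05D10, 11B13, 37A30}
\keywords{Field actions, infinite sumsets, polynomial ergodic averages, Host--Kra factors, equidistribution}

\begin{document}

\begin{abstract}
Let $F$ be a countable field of characteristic zero. We show that every subset of $F$ of positive upper Banach density contains a translate of an infinite configuration
\[ \{b_j+P(b_{i_1},\dots,b_{i_k}) : j>i_1>\dots>i_k\}, \]
simultaneously for finitely many polynomials $P$ in any number of variables, under explicit conditions which a generic family satisfies. Examples include $b_j+b_{i_1}b_{i_2}$, for which the statement is false in the integers, and $b_j+p(b_{i_1}+\dots+b_{i_k})$ with $\deg p\ge2$. The proof rests on an equidistribution theorem for polynomial orbits in the Host--Kra factors of $F$-actions, and on a recurrence inequality for these orbits that does not depend on the step of the factor.
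\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a countable field of characteristic zero, and let $A\subseteq F$ have positive upper Banach density.\footnote{The upper Banach density $d^*(A)$ is the supremum of $\limsup_N|A\cap\Phi_N|/|\Phi_N|$ over all F\o lner sequences $(\Phi_N)$ in $(F,+)$.} By a theorem of Bergelson, Leibman and McCutcheon \cite{BLM}, the set $A$ contains configurations $x,x+p_1(n),\dots,x+p_r(n)$ whenever the polynomials $p_i$ vanish at $0$. Best and Ferr\'e Moragues \cite{BF} identified the limit of the corresponding ergodic averages for independent polynomials. In contrast with $\Z$-actions, no hypothesis beyond ergodicity is needed. Their argument avoids the structure of the Host--Kra factors, of which no usable description was then available for fields.

These configurations are finite. Erd\H{o}s asked for infinite ones, and Kra, Moreira, Richter and Robertson \cite{KMRR1} proved his conjecture that a dense set of integers contains a translate of $\{b_i+b_j:i<j\}$ for some infinite sequence $(b_n)$. Their survey \cite{KMRR2} asks about polynomial versions. In the setting of \cite{BF}, the question is the following.

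\begin{problem}
For which finite sets $\cP\subset F[x_1,x_2,\dots]$ is the following statement true?
\begin{itemize}
\item[$(*)$] Whenever $d^*(A)>0$, there are $t\in F$ and distinct $b_1,b_2,\ldots\in F$ such that
\[ t+b_j\in A\quad\text{and}\quad t+b_j+P(b_{i_1},\dots,b_{i_k})\in A \]
for all $P\in\cP$ and all $j>i_1>\dots>i_k$.
\end{itemize}
\end{problem}

Here $k$ is the number of variables of $P$, and $x_1$ receives the largest of the indices $i_1,\dots,i_k$. Remark~\ref{rem:product} explains why the term $b_j$ is present. We will prove $(*)$ for generic families, with no restriction on the degrees or on the number of variables.

\subsection{Earlier work}
Most known results concern linear patterns. The density finite sums theorem \cite{KMRR3} treats $b_{j_1}+\dots+b_{j_l}$ for all $l\le m$ in the integers. Further linear patterns are studied in \cite{Her,HKR}, and finite sums in general abelian groups in \cite{AJS}.

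For nonlinear patterns the integers behave badly. Ackelsberg \cite{A1} found sets of density close to $1$ that contain no translate of $\{b_j+b_i^2:j>i\}$. Li and Su \cite[Section 8.2]{LS} obtain the same conclusion for $\{b_l+b_ib_j:l>j>i\}$. They ask which polynomials $p(b_i,b_j)$ can replace the product, singling out $p(x,y)=x(y-x)$.

The closest positive result is also due to Ackelsberg \cite{A2}. He proved $(*)$ for $F=\Q$ and one polynomial $P$ in one variable, provided that $P(x)$ and $P(x)+x$ are non-constant. His proof uses the Abramov factors, which suffice when a single polynomial iterate occurs. We know of no earlier positive result for a polynomial with a mixed term such as $x_1x_2$.

\subsection{Answering the Problem for generic families, and corollaries}
The \emph{length} of a non-constant polynomial $P\in F[x_1,x_2,\dots]$ is the largest index of a variable occurring in it. We write $\partial_1$ for $\partial/\partial x_1$.

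\begin{definition}\label{def:adm}
Let $m\in\N$. A finite set $\cP$ of non-zero polynomials with zero constant term is \emph{$m$-admissible} if the following hold.
\begin{itemize}
\item[(A1)] If $P\in\cP$ has length $k$, then $\partial_1P$ is non-zero and involves each of $x_2,\dots,x_k$.
\item[(A2)] The polynomials $\partial_1P$, $P\in\cP$, are distinct, and none is a constant $m/i$ with $i\in\{1,\dots,m-1\}$.
\item[(A3)] If $P\in\cP$ has length $k$ and $1\le i\le k$, then the polynomial $mx+P(x,\dots,x,x_{i+1},\dots,x_k)$ involves $x$.
\end{itemize}
\end{definition}

Condition (A1) says that every variable shares a monomial with $x_1$. Condition (A3) and the second half of (A2) are automatic if there are no monomials of degree one. Among the $r$-tuples of polynomials in $k$ variables with zero constant term and degree at most $d$, where $d\geq2$, the admissible ones contain a non-empty Zariski open set.

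\begin{theorem}\label{thm:main}
Let $F$ be a countable field of characteristic zero, let $m\in\N$, and let $\cP$ be $m$-admissible. If $A\subseteq F$ and $d^*(A)>0$, then there are $t\in F$ and distinct $b_1,b_2,\ldots\in F$ such that
\begin{align*}
t+b_{j_1}+\dots+b_{j_l}&\in A &&(1\le l\le m),\\
t+b_{j_1}+\dots+b_{j_m}+P(b_{i_1},\dots,b_{i_k})&\in A &&(P\in\cP\text{ of length }k)
\end{align*}
for all $j_1>\dots>j_m>i_1>\dots>i_k$. In particular, $(*)$ holds for every $1$-admissible family.
\end{theorem}

Our first corollary treats the analogue for fields of the question of Li and Su. It applies to both $xy$ and $x(y-x)$.

\begin{corollary}\label{cor:three}
Let $p\in F[x,y]$ satisfy $p(0,0)=0$, $\partial^2p/\partial x\partial y\ne0$ and $p(x,x)\neq-x$. Then every $A\subseteq F$ with $d^*(A)>0$ contains a translate of $\{b_l,\ b_l+p(b_i,b_j):l>j>i\}$ for some sequence of distinct elements $b_n$.
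\end{corollary}

The second is an infinite form of the polynomial Szemer\'edi theorem, in which the differences run through sums and products of the same sequence.

\begin{corollary}\label{cor:sp}
Let $p_1,\dots,p_r\in F[x]$ have degree at least $2$ and vanish at $0$, let $k\in\N$, and let $d^*(A)>0$. Then there are $t\in F$ and distinct $b_1,b_2,\ldots\in F$ such that $A-t$ contains
\[ b_j,\qquad b_j+p_l\Big(\sum_{i\in I}b_i\Big),\qquad b_j+p_l\Big(\prod_{i\in I}b_i\Big) \]
for all $j$, all $l\le r$, and all $I\subseteq\{1,\dots,j-1\}$ with $1\le|I|\le k$.
\end{corollary}

We do not settle the Problem for every family. For instance, $x_1^2+x_2^3$ is not covered; see Remark~\ref{rem:open}.

\subsection{Outline of the paper}
The sequence $(b_n)$ is chosen one term at a time. The quantity kept positive throughout is modelled on the progressive measures of \cite{KMRR3}. As in \cite{HKR}, we work over the join of all the Host--Kra factors.

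Mixed terms create a difficulty that linear patterns do not have. Substituting a chosen $b_n$ into $P$ produces a new polynomial, so the number of pending conditions grows without bound, and no factor of fixed step can be used. They also bring an advantage. By (A1) and (A2), each new polynomial is different from all the others, even modulo constants. It therefore contributes only a nilsequence weight to the relevant average.

Section~\ref{sec:pre} collects the results we quote. Section~\ref{sec:eq} proves the equidistribution theorem. Section~\ref{sec:str} applies it to the Host--Kra factors of $F$-actions and gives the estimate that removes nilsequence weights. In Section~\ref{sec:rec} we prove a recurrence inequality that is uniform in the step. Section~\ref{sec:proof} contains the proofs of Theorem~\ref{thm:main} and its corollaries, followed by two examples.

\section{Preliminaries}\label{sec:pre}

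\subsection{Notation}
We put $[m]=\{1,\dots,m\}$ and $\T=\R/\Z$. The letter $V$ denotes a countable vector space over $\Q$, such as $F^d$. A proper subgroup of $V$ has infinite index, hence upper Banach density zero. Functions are real-valued, apart from characters.

For finite $\Phi$, the symbol $\E_{v\in\Phi}$ is the usual average. If the averages of a bounded function $u$ on $V$ tend to one limit along all F\o lner sequences, we call it the \emph{mean} of $u$ and write $\E_{v\in V}u(v)$. A map $\varphi$ from $V$ to a compact metric space has \emph{distribution} $\kappa$ if $\E_{v\in V}\psi(\varphi(v))=\int\psi\,d\kappa$ for every continuous $\psi$.

If $(\Phi_H)$ and $(\Psi_N)$ are F\o lner sequences in $V$ and $V'$, and $N(H)\to\infty$, then $(\Phi_H\times\Psi_{N(H)})$ is a F\o lner sequence in $V\times V'$. This has two consequences.
\begin{itemize}
\item[(M1)] If $u$ has mean $0$ on $V\times V'$, then $\lim_H\limsup_N|\E_{\Phi_H\times\Psi_N}u|=0$.
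\item[(M2)] If $u$ and every $u(v,\cdot)$ have means, then $\E_{v\in V}\E_{v'\in V'}u(v,v')$ exists and equals the mean of $u$.
\end{itemize}

\subsection{Background in ergodic theory}
An \emph{$F$-system} $(X,\mu,T)$ is a measure-preserving action $(T_n)_{n\in F}$ on a standard probability space. We use the Gowers--Host--Kra seminorms $\nnorm{\cdot}_s$ and the cube measures $\mu^{[s]}$ as in \cite[Section 3.1]{BF}. Call $f\in L^\infty(\mu)$ \emph{uniform} if $\nnorm{f}_s=0$ for all $s$. Uniformity is preserved by lifting to an extension and by a time change $n\mapsto cn$ with $c\neq0$. In an ergodic system, $f$ is uniform exactly when it is orthogonal to every Host--Kra factor $Z_s$.

\begin{theorem}[{\cite[Theorem 4.2]{BF}}]\label{thm:PET}
Let $\rho_1,\dots,\rho_r\in F[x_1,\dots,x_d]$ be non-constant, with non-constant pairwise differences. Let $f_1,\dots,f_r$ be bounded functions on an $F$-system, one of which is uniform. Then
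\[ \E_{v\in F^d}\Big|\int\prod_{i=1}^rT_{\rho_i(v)}f_i\,d\mu\Big|=0. \]
\end{theorem}

The cited theorem does not require ergodicity. To obtain the absolute value, apply it on $X\times X$ and use $\nnorm{f\otimes f}_s\le\nnorm{f}_{s+1}^2$.

Nilspaces enter only in the proof of Proposition~\ref{prop:W}, through the next statement. The space of $s$-dimensional cubes of a nilspace $Z$ is denoted by $C^s(Z)$.

\begin{theorem}\label{thm:nilspace}
\leavevmode
\begin{itemize}
\item[(a)] \cite[Theorem 1.1 and Section 5]{CS1} The factor $Z_s$ of an ergodic $F$-system is isomorphic to a compact $s$-step nilspace with its Haar measure, on which $F$ acts by translations. The measure $\mu^{[s]}$ projects to the Haar measure of $C^s(Z_s)$, which has full support.
\item[(b)] \cite[Theorem 2.7.3]{Can} A compact $s$-step nilspace is an inverse limit of compact $s$-step nilspaces of finite rank, and the projections are surjective on cubes.
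\item[(c)] \cite{CS2}, \cite[Theorem 2.9.17]{Can} If such a nilspace $M$ of finite rank has $C^s(M)$ connected, then it is the coset nilspace $G/\Gamma$ of a connected filtered nilpotent Lie group.
\item[(d)] \cite[Appendix A]{CGS} Every nilspace morphism $\Z^d\to G/\Gamma$ lifts to a polynomial map $\Z^d\to G$ adapted to the filtration.
\end{itemize}
\end{theorem}

We also recall that $\mu^{[s]}$ is ergodic for the action $(n,h)\mapsto(T_{n+\omega\cdot h})_{\omega\in\{0,1\}^s}$ of $F\times F^s$. The proof in \cite[Section 3]{HK1} applies to any countable abelian group. For the standard facts on distal systems used below, see \cite{Aus}.

\subsection{Background on nilmanifolds}
From now on a \emph{nilmanifold} is a quotient $M=G/\Gamma$ of a connected, simply connected nilpotent Lie group by a lattice. A \emph{horizontal character} is a continuous homomorphism $\eta:G\to\R$ with $\eta(\Gamma)\subseteq\Z$. We also regard it as a map $M\to\T$.

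A map $g:\Z^d\to G$ has \emph{degree at most $D$} if $\log g$ is a polynomial of degree at most $D$. By the Baker--Campbell--Hausdorff formula, products of such maps have degree bounded in terms of $D$ and $G$ alone. Such maps are adapted to the filtration whose $i$-th term is the $\lceil i/D\rceil$-th term of the lower central series. Hence the following results apply to them.

\begin{theorem}\label{thm:GT}
Fix $M$ and $D$.
\begin{itemize}
\item[(a)] \cite[Theorem 2.9]{GT2} Let $\psi$ be a Lipschitz function on $M$ with integral $0$, and let $\delta>0$. There are $C$ and a finite set $\mathcal H$ of non-trivial horizontal characters with the following property. If $g:\Z\to G$ has degree at most $D$ and $|\E_{j\in[L]}\psi(g(j)\Gamma)|\ge\delta$, then $\|\eta(g(1))-\eta(g(0))\|_\T\le C/L$ for some $\eta\in\mathcal H$.
\item[(b)] \cite[Appendix E]{GT1}, \cite[Chapter 12]{HK3} There are $s\in\N$ and a compact subset of $M^{\{0,1\}^s}$, on which the coordinate $\omega=0$ is determined by the other coordinates, that contains $(g(\omega)\Gamma)_{\omega}$ for every $g:\Z^s\to G$ of degree at most $D$.
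\end{itemize}
\end{theorem}

\section{Equidistribution}\label{sec:eq}

A map $p:V\to\T$ is \emph{polynomial} if, for some $D$, it is annihilated by every $(D+1)$-fold composition of the difference operators $\Delta_hp(v)=p(v+h)-p(v)$.

\begin{lemma}\label{lem:weyl}
Let $p:V\to\T$ be a non-constant polynomial map.
\begin{itemize}
\item[(i)] The distribution of $p$ is Lebesgue measure.
\item[(ii)] If $V=F$ and $q\in F[x_1,\dots,x_d]$ is non-constant, then $p\circ q$ is non-constant.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p$ have degree $D$. Its $D$-fold difference is a symmetric multi-additive map $B$, and $p(v)-B(v/D!,v,\dots,v)$ has lower degree. By induction,
\[ p(v)=\chi(1,v,v^{\otimes2},\dots,v^{\otimes D}) \]
for a homomorphism $\chi$ from the $\Q$-vector space $\bigoplus_{j\le D}V^{\otimes j}$ to $\T$. We use the following observation.
\begin{itemize}
\item[$(\dagger)$] If a homomorphism to $\T$ is constant along a curve $\sum_{i=0}^Nt^ic_i$, $t\in\Q$, then it vanishes on $\Q c_i$ for every $i\ge1$.
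\end{itemize}
Indeed, the $N$-fold differences of the curve fill out $\Q c_N$. We may then discard the top term and repeat.

(i) Let $l\in\N$. If $lp$ were constant, then $(\dagger)$, applied to $l\chi$ along the curves $((tv)^{\otimes j})_j$, would show that $\chi$ vanishes on each $\Q v^{\otimes j}$ with $j\geq1$. Then $p$ would be constant. By Weyl's criterion it therefore suffices to prove that $e^{2\pi ip}$ has mean zero for every non-constant $p$.

For $D=1$ this function is a multiple of a non-trivial character. For $D\ge2$, the elements $h$ with $\Delta_hp$ constant form a proper subgroup, which has infinite index. The claim follows by induction from the van der Corput inequality, applied with shifts lying in distinct cosets of that subgroup.

(ii) Restricting to a line, we may assume that $d=1$. Choose $x_0$ with $q'(x_0)\ne0$, and let $u\in F$. By formal inversion there is $r\in F[t]$ with
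\[ q(r(t))\equiv q(x_0)+ut\pmod{t^{D+1}}. \]
The curves $(q(r(t))^{\otimes j})_{j\le D}$ and $((q(x_0)+ut)^{\otimes j})_{j\le D}$, $t\in\Q$, have the same coefficients up to order $D$, and the second has degree at most $D$. If $p\circ q$ is constant, then $(\dagger)$ shows that $\chi$ is constant along the second curve. Thus $p(q(x_0)+u)=p(q(x_0))$ for all $u$, a contradiction.
\end{proof}

\begin{definition}
A map $\varphi:V\to M=G/\Gamma$ is a \emph{nilmap of degree at most $D$} if, for all $d$ and all $v_0,\dots,v_d\in V$, there is $g:\Z^d\to G$ of degree at most $D$ with
\[ \varphi(v_0+n_1v_1+\dots+n_dv_d)=g(n)\Gamma\qquad(n\in\Z^d). \]
\end{definition}

A finite tuple of nilmaps is a nilmap into the product. If $\varphi$ is a nilmap on $F$ of degree at most $D$ and $q\in F[x_1,\dots,x_e]$, then $\varphi\circ q$ is a nilmap of degree at most $D\deg q$. To see this, expand $q(v_0+\sum n_iv_i)$ in monomials $n^\alpha$, and apply the definition to the coefficients. For a horizontal character $\eta$, the map $\eta\circ\varphi$ is polynomial.

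The next result is the counterpart for fields of Leibman's theorem \cite{Lei}. Divisibility ensures that the orbit closure is connected.

\begin{theorem}\label{thm:eq}
Let $\varphi:V\to G/\Gamma$ be a nilmap, and let $Y$ be the closure of its image.
\begin{itemize}
\item[(i)] $Y$ is an orbit of a closed connected subgroup of $G$, and the distribution of $\varphi$ is the invariant probability measure $m_Y$ on this orbit. Moreover, $Y$ can be identified with a nilmanifold in such a way that $\varphi:V\to Y$ is a nilmap.
\item[(ii)] If $V=F$ and $q\in F[x_1,\dots,x_d]$ is non-constant, then $\varphi\circ q$ also has distribution $m_Y$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose first that $\eta\circ\varphi$ is non-constant for every non-trivial horizontal character $\eta$. We show that the distribution of $\varphi$ is the Haar measure of $G/\Gamma$.

Take $\psi,\delta,C,\mathcal H$ as in Theorem~\ref{thm:GT}(a). For each $\eta\in\mathcal H$, the periods of $\eta\circ\varphi$ form a proper subgroup. Choose $h$ outside these finitely many subgroups. By Lemma~\ref{lem:weyl}(i), each $\Delta_h(\eta\circ\varphi)$ is either a non-zero constant or equidistributed in $\T$. Consequently, the upper Banach density of
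\[ \{v:\ \|\Delta_h(\eta\circ\varphi)(v)\|_\T\le C/L\text{ for some }\eta\in\mathcal H\} \]
tends to $0$ as $L\to\infty$. Outside this set, $|\E_{j\in[L]}\psi(\varphi(v+jh))|<\delta$. Averaging over $v$ along any F\o lner sequence and then letting $L\to\infty$, we see that the averages of $\psi\circ\varphi$ have upper limit at most $\delta$ in modulus. This proves (i) in this case. By Lemma~\ref{lem:weyl}(ii), the same argument applies to $\varphi\circ q$.

Now suppose that $\eta\circ\varphi$ is constant for some non-trivial $\eta$. Dividing $\eta$ by an integer, we may assume that $\eta(\Gamma)=\Z$. The map $\eta\circ\varphi$ then has finite image, so it is still constant by Lemma~\ref{lem:weyl}(i). After a left translation the constant is $0$.

Choose $\gamma\in\Gamma$ with $\eta(\gamma)=1$. Each local lift $g$ of $\varphi$ can be replaced by $g(n)\gamma^{-\eta(g(n))}$, which takes values in $G'=\ker\eta$ and has uniformly bounded degree. So $\varphi$ is a nilmap into the nilmanifold $G'/(\Gamma\cap G')$, which has smaller dimension. Both assertions follow by induction on the dimension.
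\end{proof}

\section{The structured factor and seminorm estimates}\label{sec:str}

\subsection{A topological model}
Let $W$ be a compact metric space with a continuous action $T$ of $F$. We call a function on $W$ \emph{basic} if it equals $\psi\circ\theta$, where $\theta$ is a continuous map to a nilmanifold $M$, $\psi\in C(M)$, and $n\mapsto\theta(T_ny)$ is a nilmap for every $y\in W$. Finitely many basic functions can always be written using the same $\theta$. In particular, they form an algebra.

\begin{proposition}\label{prop:W}
Every ergodic $F$-system $(X,\mu,T)$ has a factor $\pi:X\to(W,\nu,T)$ such that
\begin{itemize}
\item[(i)] $W$ is a compact metric distal system in which the basic functions are dense in $C(W)$;
\item[(ii)] $f-\E[f\mid W]\circ\pi$ is uniform for every $f\in L^\infty(\mu)$.
\end{itemize}
\end{proposition}

\begin{proof}
Realize $Z_s$ as in Theorem~\ref{thm:nilspace}(a). The action on it is distal. Indeed, in the lowest canonical factor that separates two given points, their images differ by a non-zero element of the top structure group, and translations commute with that group. Hence the action of $F^{s+1}$ on $C^s(Z_s)$ is distal. It has an ergodic measure of full support, so it is transitive, and therefore minimal.

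We claim that $C^s(Z_s)$ is connected. Otherwise its space of components is a non-trivial, totally disconnected, minimal distal system. By Furstenberg's structure theorem, this system has a non-trivial group rotation as a factor. Factor maps of minimal distal systems are open, so the group is totally disconnected and has a non-trivial finite quotient. Then $F^{s+1}$ maps onto that quotient, which is impossible for a divisible group. (A similar use of connectedness, for cyclic groups of prime order, appears in \cite{CS2}.)

By Theorem~\ref{thm:nilspace}(b) and (c), the points of $Z_s$ are separated by continuous morphisms $\theta:Z_s\to G/\Gamma$ with $G$ connected. For each $y$, the map $n\mapsto\theta(T_ny)$ is a nilspace morphism. By (d), its composition with any affine map $\Z^d\to F$ lifts to a map of the form $\prod_{|\alpha|\le s}g_\alpha^{\binom n\alpha}$. Lifting the $g_\alpha$ to the universal cover of $G$ shows that it is a nilmap.

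Take $W=\prod_sZ_s$, with the joint distribution $\nu$ of the factor maps. Then (i) follows from the Stone--Weierstrass theorem, and (ii) holds because $W$ contains every $Z_s$.
\end{proof}

For the rest of the paper fix $A\subseteq F$ with $d^*(A)>0$. Let $X$ be the orbit closure of $a=1_A$ in $\{0,1\}^F$ under the shifts $(T_nx)(c)=x(c+n)$, and put $E=\{x\in X:x(0)=1\}$. Thus $T_na\in E$ if and only if $n\in A$.

By the correspondence principle \cite[Theorem 2.15]{CM}, there is an ergodic measure $\mu$ on $X$ with $\mu(E)>0$. Take $W,\nu,\pi$ from Proposition~\ref{prop:W}. Let $\mu=\int\mu_y\,d\nu(y)$ be the disintegration over $W$, and let $\lambda$ be the image of $\mu$ under $x\mapsto(x,\pi x)$. The choice of base point in the next lemma goes back to \cite{HK2}.

\begin{lemma}\label{lem:base}
There are $w\in W$ and a F\o lner sequence $(\Psi_N)$ along which $(a,w)$ is generic for $\lambda$. Every countable family of polynomial orbits $(T_{q(v)}w)_q$, $v\in F^d$, has a distribution. For non-constant $q$, the distribution of $T_{q(v)}w$ is $\nu$.
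\end{lemma}

\begin{proof}
By the mean ergodic theorem, some point $(x,y)$ is generic for $\lambda$ along some F\o lner sequence $(\Phi_N)$. Choose an ultrafilter $\mathfrak p$ on $F$ with $\mathfrak p\text{-}\lim T_na=x$. Since $W$ is distal, $\mathfrak p\text{-}\lim T_n$ is a bijection of $W$. Let $w$ be the preimage of $y$. Then $(x,y)$ lies in the orbit closure of $(a,w)$, so suitable translates $\Psi_N=\Phi_N+n_N$ have the required property.

The other assertions follow by applying Theorem~\ref{thm:eq} to basic functions. The distribution of $T_nw$ is identified as $\nu$ by averaging along $(\Psi_N)$.
\end{proof}

\subsection{Removing nilsequence weights}
The following estimate is a version of a standard one; compare \cite[Section 11]{GT1}. For $h,h'\in F^s$ and $\omega\in\{0,1\}^s$, put
\[ h^\omega=\sum_{i:\,\omega_i=0}h_i+\sum_{i:\,\omega_i=1}h_i'. \]

\begin{lemma}\label{lem:weights}
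Let $M$ be a nilmanifold, $\psi\in C(M)$, $D\in\N$ and $\ep>0$. There are $s$ and $C$ with the following property. Let $G:F\to\R$ be a pointwise limit of functions $\psi\circ\varphi$, where each $\varphi:F\to M$ is a nilmap of degree at most $D$. Then, for every $v:F\to[-1,1]$ and every non-empty finite $\Phi\subset F$,
\[ \big|\E_{b\in\Psi_N}v(b)G(b)\big|\le\ep+C\Big(\E_{b\in\Psi_N}\E_{h,h'\in\Phi^s}\prod_{\omega\in\{0,1\}^s}v(b+h^\omega)\Big)^{1/2^s}+o(1). \]
The expression in parentheses is non-negative. For fixed $\Phi$, the term $o(1)$ tends to $0$ as $N\to\infty$, uniformly in $v$ and $G$.
\end{lemma}

\begin{proof}
By uniformity it suffices to treat $G=\psi\circ\varphi$. Theorem~\ref{thm:GT}(b) and the Stone--Weierstrass theorem give finitely many $\psi_{l,\omega}\in C(M)$, independent of $\varphi$, such that for all $b\in F$ and $h\in F^s$,
\[ \Big|G\Big(b+\sum_ih_i\Big)-\sum_l\prod_{\omega\ne0}\psi_{l,\omega}\Big(\varphi\Big(b+\sum_i(1-\omega_i)h_i\Big)\Big)\Big|\le\ep. \]
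In the average over $\Psi_N$, replace $b$ by $b+\sum h_i$ and average over $h\in\Phi^s$. This costs $o(1)$. Now insert the approximation. Each factor $\psi_{l,\omega}$ is independent of at least one $h_i$. For fixed $b$, we remove these factors by applying the Cauchy--Schwarz inequality once in each of $h_1,\dots,h_s$. Jensen's inequality in $b$ completes the proof.
\end{proof}

\section{A recurrence inequality}\label{sec:rec}

The point of the next result is that its constant does not depend on $W$ or on the polynomials. This allows us to pass from basic functions to measurable ones. A uniform Szemer\'edi theorem plays the same role for linear patterns in \cite{KMRR3}. Here we use the density Hales--Jewett theorem \cite{FK}, which needs no commutation relations.

\begin{proposition}\label{prop:rec}
For $r\in\N$ and $\delta>0$ there is $c>0$ with the following property. Let $Q_1,\dots,Q_r\in F[u,v]$ be such that every $Q_i(u,0)$ is non-constant. Let $\kappa$ be the distribution on $W^r\times W^r$ of
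\[ (u,v)\longmapsto\big((T_{Q_i(u,0)}w)_{i\le r},\ (T_{Q_i(u,v)}w)_{i\le r}\big). \]
Then, for all Borel functions $g_1,\dots,g_r:W\to[0,1]$,
\[ \int\prod_ig_i(y_i)\,d\kappa(y,y')\ge\delta\quad\Longrightarrow\quad\int\prod_ig_i(y_i)g_i(y'_i)\,d\kappa(y,y')\ge c. \]
\end{proposition}

\begin{proof}
All $2r$ marginals of $\kappa$ equal $\nu$, by Lemma~\ref{lem:base}. Approximating in $L^1(\nu)$ and halving $\delta$, we may assume that the $g_i$ are basic. Thus we may regard them as continuous functions on a nilmanifold $M=G/\Gamma$, evaluated along a nilmap $\varphi:F\to M$. By Theorem~\ref{thm:eq}(i), we may also assume that $\varphi$ has dense image.

\emph{The orbit closures.} Let $Y_0\subseteq M^r$ be the closure of the image of $(\varphi(Q_i(u,0)))_i$. Let $Y\subseteq M^r\times M^r$ be the closure of the image of
\[ \big((\varphi(Q_i(u,0)))_i,\ (\varphi(Q_i(u,v)))_i\big). \]
By Theorem~\ref{thm:eq}, these are orbits of closed connected groups $H\le G^r$ and $L\le G^r\times G^r$. We must bound $\int\Theta\,dm_Y$ from below, where $\Theta(y,y')=\prod_ig_i(y_i)g_i(y'_i)$.

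The set $Y$ projects onto $Y_0$. Taking $v=0$ shows that it contains the diagonal of $Y_0\times Y_0$. By Theorem~\ref{thm:eq}(ii), each coordinate maps $Y_0$ onto $M$. Since all stabilizers are discrete, comparison of tangent spaces shows that $L$ projects onto $H$, that $L$ contains the diagonal copy of $H$, and that each coordinate maps $H$ onto $G$.

Put $K=\{z\in G^r:(1,z)\in L\}$. Then $H$ normalizes $K$, and
\[ L=\{(h,zh):h\in H,\ z\in K\}. \]
The fibre of $Y$ over $y\in Y_0$ is therefore the compact orbit $Ky$. The conditional measure of $m_Y$ on it is its unique $K$-invariant probability measure. Let $(\beta_n)$ be the normalized Haar measures on a left F\o lner sequence of the nilpotent group $K$. It follows that, for every $\Xi\in C(Y)$,
\begin{equation}\label{eq:fibre}
\lim_{n\to\infty}\iint\Xi(y,zy)\,dm_{Y_0}(y)\,d\beta_n(z)=\int\Xi\,dm_Y.
\end{equation}
For $z\in K$ and $i\in[r]$, choose $h_i(z)\in H$, depending continuously on $z$, whose $i$-th coordinate equals that of $z$. A linear right inverse on the Lie algebra provides such a choice. Put $h_0(z)=1$.

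\emph{Combinatorial lines.} Choose $R=R(r,\delta)$ such that every subset of $\{0,\dots,r\}^R$ of density at least $\delta/4$ contains a combinatorial line. The set
\[ B=\Big\{y\in Y_0:\prod_ig_i(y_i)\ge\delta/2\Big\} \]
has measure at least $\delta/2$. Given $z_1,\dots,z_R\in K$ and a word $\alpha\in\{0,\dots,r\}^R$, put $h_\alpha=h_{\alpha_1}(z_1)\cdots h_{\alpha_R}(z_R)$. Each $h_\alpha$ preserves $m_{Y_0}$. Hence, for a set of $y$ of measure at least $\delta/4$, the words with $h_\alpha y\in B$ have density at least $\delta/4$. Summing over all lines $\ell$, of which there are fewer than $(r+2)^R$, we get
\begin{equation}\label{eq:lines}
\sum_\ell m_{Y_0}\{y:\ h_{\ell(i)}y\in B\text{ for }i=0,\dots,r\}\ge\delta/4.
\end{equation}

Fix a line $\ell$, and let $l$ be the last position of its variable. The factors of $h_{\ell(i)}$ after position $l$ do not depend on $i$, so we may delete them without changing the measure in \eqref{eq:lines}. Let $k_i\in H$ be the product of the first $l-1$ factors of $h_{\ell(i)}$.

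We claim that there is $z'\in K$, depending only on $z_1,\dots,z_{l-1}$, such that $k_i$ and $z'k_0$ have the same $i$-th coordinate for every $i\in[r]$. Build the products from left to right. At a fixed letter, all the $k_i$ are multiplied by the same element, and $z'$ is unchanged. At a variable position $j$, the element $k_0$ is unchanged, and we replace $z'$ by $z'k_0z_jk_0^{-1}\in K$. This proves the claim.

Thus $h_{\ell(0)}y=k_0y$, and the $i$-th coordinate of $h_{\ell(i)}y$ is that of $z'k_0z_ly$. Every $g_i(y_i)$ is at least $\delta/2$ on $B$. So the term of \eqref{eq:lines} corresponding to $\ell$ is at most
\[ (2/\delta)^{r+1}\int\Theta(k_0y,\ z'k_0z_ly)\,dm_{Y_0}(y). \]
Average the resulting inequality over $z_R$ with respect to $\beta_n$ and let $n\to\infty$. Then do the same with $z_{R-1},\dots,z_1$, in this order. The displayed integral does not depend on $z_{l+1},\dots,z_R$. When we reach $z_l$, it becomes $\int\Theta\,dm_Y$, by \eqref{eq:fibre} and because $(k_0,z'k_0)\in L$ preserves $m_Y$. We conclude that
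\[ \int\Theta\,dm_Y\ge\frac\delta4\Big(\frac\delta2\Big)^{r+1}(r+2)^{-R}.\qedhere \]
\end{proof}

\section{Infinite configurations}\label{sec:proof}

\subsection{States}
Fix $m\in\N$. For a polynomial $P$ of length $k\ge2$ and $b\in F$, put
\[ P^b(x_1,\dots,x_{k-1})=P(x_1,\dots,x_{k-1},b)-P(0,\dots,0,b). \]

\begin{lemma}\label{lem:fresh}
Let $\cP$ be $m$-admissible. For all but finitely many $b\in F$, the following holds. The polynomials $P^b$, for $P\in\cP$ of length at least $2$, are distinct and lie outside $\cP$. Each has length one less than $P$. Adding them to $\cP$ gives an $m$-admissible set $\cP^b$.
\end{lemma}

\begin{proof}
We have $\partial_1P^b=(\partial_1P)(x_1,\dots,x_{k-1},b)$. A non-zero polynomial stays non-zero when one variable is set equal to $b$, apart from finitely many $b$. This gives (A1), (A3) and the assertion about lengths.

By (A1), $\partial_1P^b$ depends on $b$. It therefore equals a given polynomial, such as a constant or $\partial_1P'$ with $P'\in\cP$, for only finitely many $b$.

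Finally, let $P\ne P'$ have lengths $2\le k\le k'$. We check that $\partial_1P^b=\partial_1(P')^b$ is not an identity in $b$ and the $x_i$. If $k=k'$, this follows from (A2). If $k<k'$, the right side involves $x_{k'-1}$ by (A1), while the left side does not.
\end{proof}

We call $b$ \emph{good} for $\cP$ if the conclusion of the lemma holds.

Let $\tau$ be the distribution of $n\mapsto(T_{q(n)}w)_{q\in F[n]}$, and denote points of $W^{F[n]}$ by $\zeta=(\zeta_q)_q$. The measure $\tau$ is invariant under $(\zeta_q)\mapsto(\zeta_{q(n+h)})$ for $h\in F$. Almost surely $\zeta_{q+c}=T_c\zeta_q$ for $c\in F$. If $q$ is non-constant, then $\zeta_q$ has law $\nu$.

A \emph{state} $U$ consists of an $m$-admissible set $\cP$ and a clopen set $U_J\subseteq X$ for each $J$ in $\cJ=[m]\sqcup\cP$. Put
\[ q_j(n)=jn\quad(j\in[m]),\qquad q_P(n)=mn+P(n,\dots,n)\quad(P\in\cP). \]
These polynomials are non-constant by (A3). Write $f_J=1_{U_J}$ and $g_J(y)=\mu_y(U_J)$, and define
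\[ \Lambda(U)=\int\prod_{J\in\cJ}g_J(\zeta_{q_J})\,d\tau(\zeta). \]
If $b$ is good for $\cP$, we define a new state $U^b$, with polynomial set $\cP^b$, by
\begin{equation}\label{eq:update}
\begin{aligned}
U^b_j&=U_j\cap T_{-b}U_{j+1} &&(j<m),\\
U^b_m&=U_m\cap\bigcap_{P\in\cP\text{ of length }1}T_{-P(b)}U_P,\\
U^b_P&=U_P &&(P\in\cP),\\
U^b_{P^b}&=T_{-P(0,\dots,0,b)}U_P &&(P\in\cP\text{ of length}\geq2).
\end{aligned}
\end{equation}

\subsection{The inductive step}

\begin{proposition}\label{prop:step}
If $\Lambda(U)>0$, then there are infinitely many good $b$ such that $T_ba\in U_1$ and $\Lambda(U^b)>0$.
\end{proposition}

\begin{proof}
Put $I(b)=f_1(T_ba)\Lambda(U^b)$ for good $b$. The finitely many other $b$ do not affect the averages below. Define
\[ Q_j(b,n)=(j-1)n+b,\qquad Q_P(b,n)=mn+P(n,\dots,n,b), \]
where $b$ is substituted for the last variable of $P$. Then $Q_J(n,n)=q_J(n)$. For good $b$ and $J\ne1$, the polynomial $Q_J(b,\cdot)$ is non-constant.

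Let $\kappa$ be the distribution of $(b,n)\mapsto((T_{q_J(n)}w)_J,(T_{Q_J(b,n)}w)_J)$. We will prove that
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}\E_{b\in\Psi_N}I(b)=\int\prod_{J\in\cJ}g_J(y_J)g_J(y'_J)\,d\kappa(y,y').
\end{equation}
The right side is positive by Proposition~\ref{prop:rec}, applied in the variables $u=n$ and $v=b-n$, with $\delta=\Lambda(U)$. So \eqref{eq:limit} implies the result.

\emph{Step 1: a dynamical expression for $I(b)$.} On $\Omega=W^{F[n]}\times X^m$ consider the measure and the action
\[ \sigma=\int\delta_\zeta\times\prod_{j=1}^m\mu_{\zeta_{jn}}\,d\tau(\zeta),\qquad
S_h(\zeta,\xi)=\big((\zeta_{q(n+h)})_q,\ (T_{jh}\xi_j)_j\big). \]
The action $S$ preserves $\sigma$. Each $\xi_j$ has law $\mu$, and $\pi(\xi_j)=\zeta_{jn}$ almost surely.

Let $\cJ_1$ consist of $2,\dots,m$ and the members of $\cP$ of length $1$. Let $\cJ_2$ consist of the other members of $\cP$. For $J\in\cJ_1$ define an index $e(J)$ and a polynomial $\rho_J$ by
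\[ e(j)=j-1,\quad\rho_j(b)=\frac b{j-1};\qquad e(P)=m,\quad\rho_P(b)=\frac{P(b)}m. \]
The $\rho_J$ are non-zero, vanish at $0$, and are distinct by (A2). Define two functions on $\Omega$ by $\hat f_J=f_J(\xi_{e(J)})$ and $\hat g_J=g_J(\zeta_{e(J)n})$. By Proposition~\ref{prop:W}(ii), $\hat f_J-\hat g_J$ is uniform for $S$. Also,
\begin{equation}\label{eq:moved}
S_{\rho_J(b)}\hat g_J=g_J(\zeta_{Q_J(b,\cdot)}).
\end{equation}
For $P\in\cJ_2$, equivariance of the measures $\mu_y$ shows that the factor of $\Lambda(U^b)$ indexed by $P^b$ is $g_P(\zeta_{Q_P(b,\cdot)})$. Hence \eqref{eq:update} gives
\[ I(b)=f_1(T_ba)\int B\cdot\prod_{J\in\cJ_1}S_{\rho_J(b)}\hat f_J\cdot\prod_{P\in\cJ_2}g_P(\zeta_{Q_P(b,\cdot)})\,d\sigma, \]
where $B=\prod_{j\in[m]}f_j(\xi_j)\prod_{P\in\cP}g_P(\zeta_{q_P})$.

Fix $\ep>0$, and choose basic functions $\tilde g_J:W\to[0,1]$ with $\|\tilde g_J-g_J\|_{L^1(\nu)}\le\ep$. Below, implied constants depend only on $|\cJ|$. At a cost of $O(\ep)$ for each good $b$, we replace the last product by
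\[ G_\zeta(b)=\prod_{P\in\cJ_2}\tilde g_P(\zeta_{Q_P(b,\cdot)}). \]
If $\zeta=(T_{q(n)}w)_q$ for some $n\in F$, then $G_\zeta$ is a fixed continuous function evaluated along a nilmap in $b$. The nilmanifold and the bound on the degree do not depend on $n$. Such points $\zeta$ have closure containing the support of $\tau$. So Lemma~\ref{lem:weights} applies to $G_\zeta$ for almost every $\zeta$, with constants independent of $\zeta$.

\emph{Step 2: replacing $\hat f_J$ by $\hat g_J$.} By telescoping, the change in $I(b)$ is a sum of terms $\int B\,v(b)\,G_\zeta(b)\,d\sigma$, where
\[ v(b)=f_1(T_ba)\prod_{J\in\cJ_1}S_{\rho_J(b)}u_J. \]
Here the functions $u_J$ on $\Omega$ are bounded by $1$, and one of them is uniform. Let $\ep'>0$, and let $(\Phi_H)$ be a F\o lner sequence in $F$. Apply Lemma~\ref{lem:weights} at each point of $\Omega$, integrate, and use Jensen's inequality. The modulus of the average of such a term over $b\in\Psi_N$ is at most
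\[ \ep'+C\Big(\E_{b\in\Psi_N}\E_{h,h'\in\Phi_H^s}\Big|\int\prod_{\omega\in\{0,1\}^s}\prod_{J\in\cJ_1}S_{\rho_J(b+h^\omega)}u_J\,d\sigma\Big|\Big)^{1/2^s}+o(1). \]
The polynomials $\rho_J(b+h^\omega)$ in $(b,h,h')$ are non-constant. Their pairwise differences are non-constant too, because the $\rho_J$ are distinct with zero constant term, and the linear forms $b+h^\omega$ are pairwise independent. Let $N\to\infty$, then $H\to\infty$, then $\ep'\to0$. By Theorem~\ref{thm:PET} and (M1), the term contributes nothing in the limit.

After this replacement, the $\xi_j$ occur only in $B$, by \eqref{eq:moved}. Integrating them out turns $B$ into $\prod_Jg_J(\zeta_{q_J})$. We now replace every remaining $g_J$ by $\tilde g_J$, and obtain
\[ \limsup_{N\to\infty}\big|\E_{b\in\Psi_N}\big(I(b)-f_1(T_ba)\tilde I(b)\big)\big|=O(\ep), \]
where
\[ \tilde I(b)=\int\prod_{J\in\cJ}\tilde g_J(\zeta_{q_J})\prod_{J\ne1}\tilde g_J(\zeta_{Q_J(b,\cdot)})\,d\tau. \]

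\emph{Step 3: replacing $f_1(T_ba)$.} As in Step 1, Lemma~\ref{lem:weights} applies to the second product in $\tilde I(b)$, uniformly in $\zeta$. Let $s$ and $C\ge1$ be the constants it gives for $\ep$. Choose a basic function $g^*:W\to[0,1]$ with $\|g^*-g_1\|_{L^{2^s}(\nu)}\le\ep/C$. The function $u(x,y)=f_1(x)-g^*(y)$ is continuous, and $(a,w)$ is generic for $\lambda$ along $(\Psi_N)$. Therefore, for every $H$,
\[ \limsup_{N\to\infty}\big|\E_{b\in\Psi_N}u(T_ba,T_bw)\tilde I(b)\big|
\le\ep+C\Big(\E_{h,h'\in\Phi_H^s}\int\prod_\omega T_{h^\omega}u\,d\lambda\Big)^{1/2^s}. \]
Write $u=(f_1-g_1)+(g_1-g^*)$ and expand the product. Since $f_1-g_1$ is uniform, Theorem~\ref{thm:PET} shows that every term containing it tends to $0$ as $H\to\infty$. The remaining term is at most $(\ep/C)^{2^s}$, by H\"older's inequality. So the left side is at most $2\ep$.

\emph{Step 4: the limit.} By (M2), the mean of $g^*(T_bw)\tilde I(b)$ is
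\[ \int g^*(y'_1)\prod_{J\in\cJ}\tilde g_J(y_J)\prod_{J\ne1}\tilde g_J(y'_J)\,d\kappa. \]
All marginals of $\kappa$ equal $\nu$, so this is within $O(\ep)$ of the right side of \eqref{eq:limit}. Letting $\ep\to0$ proves \eqref{eq:limit}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We first choose $t$. Let $\cJ=[m]\sqcup\cP$ and $g(y)=\mu_y(E)$. The state with $U_J=T_{-t}E$ for every $J$ has
\[ \Lambda_t:=\Lambda(U)=\int\prod_{J\in\cJ}g(\zeta_{t+q_J})\,d\tau. \]
Apply Proposition~\ref{prop:rec} to the polynomials $u+q_J(v)$. Since $q_J(0)=0$, its hypothesis holds with $\delta=\int g^{|\cJ|}\,d\nu>0$. Hence $\int\prod_Jg(y'_J)\,d\kappa>0$.

This integral equals $\E_{t\in F}\Lambda_t$. For continuous $g$ the identity is (M2). It extends to our $g$ by approximation in $L^1(\nu)$, because each $\zeta_{t+q_J}$ and each $y_J'$ has law $\nu$. Fix $t$ with $\Lambda_t>0$, and call the corresponding state $U^{(0)}$.

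By Proposition~\ref{prop:step}, we can choose distinct elements $b_1,b_2,\dots$ successively so that
\[ T_{b_n}a\in U_1^{(n-1)},\qquad U^{(n)}:=(U^{(n-1)})^{b_n},\qquad\Lambda(U^{(n)})>0. \]
For $j\in[m]$ the sets $U_j^{(n)}$ decrease with $n$. The set $U_P$ attached to a polynomial never changes once it has been introduced.

Let $j_1>\dots>j_m$. The first line of \eqref{eq:update} gives, by induction on $l\le m$,
\begin{equation}\label{eq:sums}
T_{b_{j_1}+\dots+b_{j_l}}a\in U_l^{(j_l-1)}.
\end{equation}
This set lies in $T_{-t}E$, so $t+b_{j_1}+\dots+b_{j_l}\in A$.

Next, suppose that $P$ has length $k$ and belongs to the state $U^{(n)}$. We claim that, for all $i_1>\dots>i_k>n$,
\begin{equation}\label{eq:poly}
U_m^{(i_1)}\subseteq T_{-P(b_{i_1},\dots,b_{i_k})}U_P.
\end{equation}
For $k=1$ this is the second line of \eqref{eq:update}. For $k\ge2$, put $b=b_{i_k}$. The polynomial $P^b$ has length $k-1$ and belongs to $U^{(i_k)}$, with $U_{P^b}=T_{-P(0,\dots,0,b)}U_P$. So \eqref{eq:poly} follows by induction on $k$.

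Finally, let $P\in\cP$ and $j_m>i_1$. Then $U_m^{(j_m-1)}\subseteq U_m^{(i_1)}$ and $U_P=T_{-t}E$. Combining \eqref{eq:sums} for $l=m$ with \eqref{eq:poly}, we get
\[ t+b_{j_1}+\dots+b_{j_m}+P(b_{i_1},\dots,b_{i_k})\in A. \]
This completes the proof. \qed

\subsection{Corollaries and examples}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
Take $m=1$ and $P(x_1,x_2)=p(x_2,x_1)$. The mixed derivative is non-zero, which gives (A1) and the case $i=1$ of (A3). The case $i=2$ of (A3) is the hypothesis $p(x,x)\ne-x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sp}]
Take $m=1$, and let $\cP$ be the set of polynomials $p_l(x_1+\dots+x_d)$ and $p_l(x_1\cdots x_d)$ with $l\le r$ and $d\le k$. Their derivatives in $x_1$ are
\[ p_l'(x_1+\dots+x_d)\qquad\text{and}\qquad x_2\cdots x_d\,p_l'(x_1\cdots x_d). \]
Since $\deg p_l\ge2$, both involve all $d$ variables, which gives (A1). Each derivative determines $d$, and within each of the two types it determines $p_l$. For $d\geq 2$, only those of the second type are divisible by $x_2$. This gives (A2). The polynomials in (A3) have degree at least $2$ in $x$.
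\end{proof}

The first example shows that (A3) cannot be omitted. It is the construction of Straus, which is carried out for $\Q$ in \cite{A2}.

\begin{remark}
Let $P=-mx_1$, let $\chi:F\to\T$ be a non-trivial homomorphism, and enumerate $F=\{t_1,t_2,\dots\}$. Put
\[ B_l=\{n\in F:\|\chi(n-t_l)\|_\T<2^{-l-3}\}. \]
By Lemma~\ref{lem:weyl}, $B_l$ has density $2^{-l-2}$. Fix a F\o lner sequence $(\Phi_N)$. Deleting finitely many elements from $B_l$, we can arrange that $|B_l\cap\Phi_N|\le2^{-l-1}|\Phi_N|$ for every $N$. The complement $A$ of the union of these sets has $d^*(A)\ge1/2$.

Any sequence of distinct elements $b_n$ has a subsequence along which $\chi(b_n)$ converges. Far along this subsequence, the elements $t_l+b_{j_1}+\dots+b_{j_m}-mb_i$ lie in the original $B_l$, and they take infinitely many values. So, whatever $l$ is, some of them lie outside $A$.
\end{remark}

The second example shows that the term with the largest index cannot in general be multiplied by an earlier one.

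\begin{remark}\label{rem:product}
There is a set $A$ with $d^*(A)=1$ that contains no translate of $\{b_ib_j:j>i\}$ with the $b_n$ distinct. Enumerate the invertible affine maps of $F$ with slope different from $1$. Choose $A_N=\Phi_N+n_N$ successively, so that neither the first $N$ of these maps nor their inverses send a point of $A_N$ into $A_1\cup\dots\cup A_N$. This excludes only finitely many values of $n_N$. Put $A=\bigcup_NA_N$.

Each of the maps sends only finitely many points of $A$ into $A$. But if $b_i$ and $b_{i'}$ are distinct and non-zero, then one such map sends $t+b_ib_j$ to $t+b_{i'}b_j$ for every $j$.
\end{remark}

\begin{remark}\label{rem:open}
Conditions (A1) and (A2) ensure that the only sets intersected in \eqref{eq:update} are $U_1,\dots,U_m$. These sit over the coordinates $\zeta_{jn}$, which the single action $S$ moves by translations. For $P=x_1^2+x_2^3$, the polynomial $P^b$ does not depend on $b$, so one would also have to intersect sets over $\zeta_{mn+n^2}$. Theorem~\ref{thm:PET} does not apply to the resulting averages, and we leave such families open. Our arguments also use characteristic zero in an essential way, in Lemma~\ref{lem:weyl} and Proposition~\ref{prop:W}.
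\end{remark}

\begin{thebibliography}{99}

\bibitem{A1} E. Ackelsberg, \emph{Counterexamples to generalizations of the Erd\H{o}s $B+B+t$ problem}, arXiv:2404.17383.

\bibitem{A2} E. Ackelsberg, \emph{Infinite polynomial patterns in large subsets of the rational numbers}, arXiv:2506.19667.

\bibitem{AJS} E. Ackelsberg, A. Jamneshan and O. Shalom, \emph{Unique ergodicity of systems of finite order and the density finite sums theorem in arbitrary abelian groups}, arXiv:2611.09333.

\bibitem{Aus} J. Auslander, \emph{Minimal Flows and Their Extensions}, North-Holland, 1988.

\bibitem{BLM} V. Bergelson, A. Leibman and R. McCutcheon, \emph{Polynomial Szemer\'edi theorems for countable modules over integral domains and finite fields}, J. Anal. Math. \textbf{95} (2005).

\bibitem{BF} A. Best and A. Ferr\'e Moragues, \emph{Polynomial ergodic averages for certain countable ring actions}, Discrete Contin. Dyn. Syst. \textbf{42} (2022).

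\bibitem{Can} P. Candela, \emph{Notes on compact nilspaces}, Discrete Anal. (2017), Paper No. 16.

\bibitem{CGS} P. Candela, D. Gonz\'alez-S\'anchez and B. Szegedy, \emph{On higher-order Fourier analysis in characteristic $p$}, Ergodic Theory Dynam. Systems \textbf{43} (2023).

\bibitem{CS1} P. Candela and B. Szegedy, \emph{Nilspace factors for general uniformity seminorms, cubic exchangeability and limits}, Mem. Amer. Math. Soc. \textbf{287} (2023); arXiv:1803.08758.

\bibitem{CS2} P. Candela and B. Szegedy, \emph{Regularity and inverse theorems for uniformity norms on compact abelian groups and nilmanifolds}, J. Reine Angew. Math. \textbf{789} (2022); arXiv:1902.01098.

\bibitem{CM} D. Charamaras and A. Mountakis, \emph{Finding product sets in some classes of amenable groups}, Forum Math. Sigma \textbf{13} (2025).

\bibitem{FK} H. Furstenberg and Y. Katznelson, \emph{A density version of the Hales--Jewett theorem}, J. Anal. Math. \textbf{57} (1991), 64--119.

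\bibitem{GT1} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. \textbf{171} (2010).

\bibitem{GT2} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. \textbf{175} (2012).

\bibitem{Her} F. Hern\'andez, \emph{Infinite linear patterns in sets of positive density}, arXiv:2505.15458.

\bibitem{HKR} F. Hern\'andez, I. Kousek and T. Radi\'c, \emph{On density analogs of Hindman's finite sums theorem}, arXiv:2510.18788.

\bibitem{HK1} B. Host and B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. \textbf{161} (2005).

\bibitem{HK2} B. Host and B. Kra, \emph{Uniformity seminorms on $\ell^\infty$ and applications}, J. Anal. Math. \textbf{108} (2009).

\bibitem{HK3} B. Host and B. Kra, \emph{Nilpotent Structures in Ergodic Theory}, Math. Surveys Monogr. 236, Amer. Math. Soc., 2018.

\bibitem{KMRR1} B. Kra, J. Moreira, F. K. Richter and D. Robertson, \emph{A proof of Erd\H{o}s's $B+B+t$ conjecture}, Commun. Amer. Math. Soc. \textbf{4} (2024).

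\bibitem{KMRR2} B. Kra, J. Moreira, F. K. Richter and D. Robertson, \emph{Problems on infinite sumset configurations in the integers and beyond}, arXiv:2311.06197.

\bibitem{KMRR3} B. Kra, J. Moreira, F. K. Richter and D. Robertson, \emph{The density finite sums theorem}, Invent. Math. \textbf{243} (2026), 1--31.

\bibitem{Lei} A. Leibman, \emph{Pointwise convergence of ergodic averages for polynomial actions of $\Z^d$ by translations on a nilmanifold}, Ergodic Theory Dynam. Systems \textbf{25} (2005).

\bibitem{LS} S. Li and Y. Su, \emph{Solutions to several problems on infinite sumset configurations}, arXiv:2610.39637.

\end{thebibliography}

\end{document}
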